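\documentclass[12pt]{amsart}
\usepackage{a4wide,amssymb}
\allowdisplaybreaks

\let\pa\partial
\let\na\nabla
\let\eps\varepsilon
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\Rr}{{\mathcal R}}
\newcommand{\A}{{\mathcal A}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[The $k$-$\eps$ model with standard coefficients]{Global strong solutions
for the $k$-$\eps$ turbulence model with standard coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The $k$-$\eps$ model of turbulence is studied with its standard constants, for which
the two turbulent variables diffuse at different rates. For three-dimensional,
rotating, stratified flows in hydrostatic balance, the fully coupled system is shown
to possess a unique global strong solution for data of any size. The variables $k$
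and $\eps$ remain strictly positive, and the eddy viscosity is not truncated.
In the proof, $k$ and $k/\eps$ are treated like the density and the temperature of an
energy-transport model. A polynomial entropy controls large values of $k/\eps$, and
an exponential entropy controls small ones. Without the hydrostatic approximation,
global solutions are obtained for every prescribed Lipschitz mean flow and for fully
coupled parallel flows, and a general solution can break down only if the mean strain
becomes unbounded.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}

This paper is concerned with the global solvability of the $k$-$\eps$ equations
\begin{align}
  D_t k &= \diver(A\na k) + F_k, & F_k &= P+B-\eps, \label{1.k} \\
  D_t \eps &= \diver(A_\eps\na\eps) + F_\eps, &
  F_\eps &= \frac{\eps}{k}\big(c_1P+c_3B_++c_4B_--c_2\eps\big), \label{1.e}
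\end{align}
for the turbulent kinetic energy $k>0$ and its dissipation rate $\eps>0$.
Here $D_t=\pa_t+u\cdot\na$, $u$ is the mean velocity, $P\ge 0$ and $B$ are the
production of turbulence by shear and by buoyancy, and $B_\pm=\max\{\pm B,0\}$.
The diffusion matrices depend on the eddy viscosity $\mu$:
\begin{equation}\label{1.A}
  \mu=c_\mu\frac{k^2}{\eps}, \qquad A=N+\mu\Pi, \qquad A_\eps=N+\frac{\mu}{\sigma}\Pi.
\end{equation}
The constant, diagonal, positive definite matrix $N$ contains the background
viscosities, and $\Pi$ is the projection onto the directions of turbulent mixing.
The model is one of the most widely used closures in engineering and geophysics.
Its standard constants are \cite{LaSp74}
\begin{equation}\label{1.std}
  c_\mu=0.09, \quad c_1=1.44, \quad c_2=1.92, \quad \sigma=1.3,
\end{equation}
and the Prandtl number of $k$ equals one, as in \eqref{1.A}. A common choice for the
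buoyancy terms is $c_3=c_1$, $c_4=0$; see \cite{Rod87}.

We first couple \eqref{1.k}-\eqref{1.e} to the hydrostatic (primitive) equations,
which is how the closure is used for seas, estuaries, and lakes.
Let $\Omega=\T^2\times(0,1)$ with $\T=\R/{\mathbb Z}$, and write $x=(x',z)$ and
$u=(v,w)$, where $v$ is the horizontal velocity. Primes denote horizontal operators.
The velocity, the pressure $p$, and the buoyancy $b$ solve
\begin{equation}\label{1.pe}
\begin{aligned}
  & D_t v+fv^\perp+\na' p=\diver(A\na v), \quad \pa_z p=b, \quad \diver u=0, \\
  & D_t b=\diver(A_b\na b) \quad\mbox{in }\Omega,\ t>0,
\end{aligned}
\end{equation}
with the Coriolis parameter $f\in\R$ and
\begin{equation}\label{1.P}
  \Pi=e_3\otimes e_3, \quad A_b=N_b+\frac{\mu}{\sigma_b}\Pi, \quad
  P=\mu|\pa_z v|^2, \quad B=-\frac{\mu}{\sigma_b}\pa_z b.
\end{equation}
The matrix $N_b$ is constant, diagonal, and positive definite. For $Y=(v,b,k,\eps)$,
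we prescribe rigid-lid, no-flux, and initial conditions,
\begin{equation}\label{1.bc}
  w=0,\ \pa_z Y=0\quad\mbox{on }\pa\Omega,\ t>0, \qquad Y(0)=Y_0\quad\mbox{in }\Omega.
\end{equation}

The system is singular in two ways. If $\eps$ vanishes, the eddy viscosity may blow
up, and if $k$ vanishes, the sink $\eps^2/k$ may blow up. Both effects are governed by
the turbulent time scale and frequency,
$$
  \theta=\frac{k}{\eps}, \qquad \omega=\frac{\eps}{k}.
$$
For $\sigma=1$, these quotients solve scalar equations to which the maximum principle
can be applied. For $\sigma\neq 1$, their equations contain second derivatives of $k$
with no sign, and the argument fails. In addition, the production terms grow
quadratically in the velocity gradient, and the energy estimate makes $P$ merely
integrable.

The analytical theory is accordingly incomplete. Existence and positivity results for a
given mean flow were obtained in \cite{LeMo93,MoPi94} after a modification of the
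diffusion terms; see \cite{GoOr00} for related stationary systems. The one-dimensional
equations without mean flow and with equal Prandtl numbers were treated in \cite{BDK94}.
Smooth solutions of the coupled model exist for short times \cite{Mat08}. For a
compressible variant, solutions are known locally in time \cite{YuQi15} or near
equilibrium \cite{BiGu12}. More is known for Kolmogorov's two-equation model, in which
the frequency equation has no production term and obeys a maximum principle. It has
global weak solutions \cite{BuMa19,MiNa22} and global regular solutions for small data
\cite{KoKu19}, while singularities may form when $k$ vanishes initially \cite{FaGr22}.
The primitive equations with constant viscosities are globally well posed
\cite{CaTi07}, and this has been extended to a regularized eddy parametrization for the
tracers \cite{KoTi23}. To our knowledge, global large-data solutions of
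\eqref{1.k}-\eqref{1.e} with the constants \eqref{1.std} were not known, even for a
given velocity or in one space dimension.

Our approach comes from the work of Zamponi and J\"ungel \cite{ZaJu15} on
energy-transport equations for a particle density $n$ and a temperature $\theta$.
There, too, two unknowns diffuse at different rates, and the difficulty is to control
their quotient. These authors test both equations with functions of the quotient,
and they combine two nonlogarithmic entropies $\int n^2\theta^m dx$ (see also
\cite{JuKr12}), one for each end of the temperature range. We let $k$ play the role of
the density and $k/\eps$ that of the temperature, and we work with the entropy densities
\begin{equation}\label{1.GH}
  G=k^2\theta^m, \qquad H=k^2e^{\eta/\theta}.
\end{equation}

We assume that $c_\mu,\sigma_b>0$, $c_2\ge 1$, $c_4\ge 0$, and that there is a number
$s\in(1,2]$ with
\begin{equation}\label{hypo.c}
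  \frac1s\le\sigma\le s, \qquad c_1\ge s, \qquad c_3\ge s.
\end{equation}
The constants \eqref{1.std} with $c_3=c_1$, $c_4=0$ are admissible, with $s=1.4$.
We fix $r>5$ and suppose that
\begin{equation}\label{hypo.0}
  Y_0\in W^{2-2/r,r}(\Omega), \quad \pa_zY_0|_{\pa\Omega}=0, \quad
  \diver'\int_0^1v_0dz=0, \quad \inf_\Omega k_0>0, \quad \inf_\Omega\eps_0>0.
\end{equation}
A solution is called strong on $[0,T_*)$ if, for every $T<T_*$, it satisfies
$$
  Y\in W^{2,1}_r(\Omega\times(0,T))=L^r(0,T;W^{2,r}(\Omega))\cap W^{1,r}(0,T;L^r(\Omega))
$$
and $k$, $\eps$ have positive lower bounds in $\Omega\times(0,T)$.

\begin{theorem}[Global existence]\label{thm.ex}
Let \eqref{hypo.c}-\eqref{hypo.0} hold. Then problem \eqref{1.k}-\eqref{1.A},
\eqref{1.pe}-\eqref{1.bc} has a strong solution on $[0,\infty)$. It is unique, up to
the addition of a function of time to the pressure.
\end{theorem}

Let us describe the proof. We take $m=2/(s-1)$ in \eqref{1.GH}. Then the first
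condition in \eqref{hypo.c} makes the dissipation of $G$ nonnegative, and the other two
make the production terms decrease $G$. Together with the equation for the total energy
$k+\frac12|v|^2$, this gives an upper bound for $k$ before any pointwise bound for $\mu$
is available.

The crucial step is to keep $k$ and $\eps$ away from zero. A negative power of $\theta$
does not suffice here. It would permit $\omega$ to grow like a negative power of $k$,
and such a sink can extinguish $k$ in finite time. This is why $H$ is exponential.
That $H$ is dissipated at all rests on the identity
\begin{equation}\label{1.key}
  \omega(A_\eps-A)=c_\mu\Big(\frac1\sigma-1\Big)k\,\Pi,
\end{equation}
which says that the two diffusivities approach each other, at the right rate, where
$\omega$ is large. A bound for $\int_\Omega Hdx$ means, in an integral sense, that
$\omega\le C\log(1/\eps)$ for small $\eps$. We turn this into the inequality
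$$
  L'\le CL(1+\log_+L)\quad\mbox{for }L(t)=\int_\Omega\eps^{-2}dx,
$$
whose solutions do not blow up. A pointwise lower bound for $\eps$ follows, the system
becomes uniformly parabolic, and linear regularity theory completes the argument.

The entropies do not depend on the hydrostatic approximation. Our second result concerns
the model in its engineering form. We take $\Omega=\T^3$ and
\begin{equation}\label{1.iso}
  N=\nu I,\ \nu>0, \quad \Pi=I, \quad B=0, \quad P=2\mu|Su|^2, \quad
  Su=\tfrac12(\na u+\na u^\top).
\end{equation}
The velocity is either given or solves the Reynolds-averaged Navier-Stokes equations
\begin{equation}\label{1.ns}
  D_tu+\na p=\diver\big(2(\nu+\mu)Su\big), \quad \diver u=0, \quad u(0)=u_0.
\end{equation}
Strong solutions are defined as above, with $Y=(k,\eps)$ or $Y=(u,k,\eps)$.

\begin{theorem}[Nonhydrostatic flows]\label{thm.ns}
Assume \eqref{1.A}, \eqref{1.iso}, and \eqref{hypo.c}, where $c_3$ and $c_4$ play no
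role. Let $u_0,k_0,\eps_0\in W^{2-2/r,r}(\T^3)$ with $\diver u_0=0$ and $k_0,\eps_0>0$.
\begin{enumerate}
\item[(i)] For every given divergence-free field
$u\in L^\infty_{\rm loc}([0,\infty);W^{1,\infty}(\T^3))$, equations
\eqref{1.k}-\eqref{1.e} have a unique strong solution on $[0,\infty)$ with initial data
$(k_0,\eps_0)$.
\item[(ii)] The coupled system \eqref{1.k}-\eqref{1.e}, \eqref{1.ns} has a unique maximal
strong solution on an interval $[0,T_*)$. If $T_*<\infty$, then $Su$ is unbounded in
$\T^3\times(0,T_*)$.
\item[(iii)] If $u_0=(0,0,w_0)$ and $w_0$, $k_0$, $\eps_0$ depend only on $x'$, then
$T_*=\infty$.
\end{enumerate}
\end{theorem}

Thus the closure cannot produce a singularity on its own. We do not prove that
$T_*=\infty$ for general data in (ii). The pressure in \eqref{1.ns} depends on the eddy
viscosity, and our estimate for it is lost. The proofs also use that $N$ is positive
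definite, and they do not cover wall laws or the value $c_3=1$ preferred in some ocean
models.

Section \ref{sec.ex} contains the proof of Theorem \ref{thm.ex}, and
Section \ref{sec.ns} that of Theorem \ref{thm.ns}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Global existence of solutions}\label{sec.ex}

In this section, $\nu>0$ is the smallest diagonal entry of $N$ and $N_b$,
$|\xi|_A^2=\xi\cdot A\xi$, and $\|\cdot\|_q$ is the spatial $L^q$ norm.
The matrices $A$, $A_\eps$, $A_b$ are diagonal, bounded from below by $\nu I$, and
comparable to each other with constants independent of $\mu$. We set $U=(v_1,v_2,b)$,
$A_1=A_2=A$, and $A_3=A_b$. Note that $\Omega$ has measure one.

We need three facts from linear parabolic theory, which we state on a three-dimensional
torus and a bounded time interval. Let $a$ be a bounded vector field and $\A$ a bounded
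measurable matrix, not necessarily symmetric, with $\xi\cdot\A\xi\ge\nu|\xi|^2$. Consider
weak solutions of
\begin{equation}\label{ex.lin}
  \pa_ty+a\cdot\na y-\diver(\A\na y)=g_0+\diver g_1,
\end{equation}
and let $Q_R=B_R(x_0)\times(t_0-R^2,t_0)$ with $R$ small.
\begin{enumerate}
\item[(L1)] If $g_0,g_1\in L^q$ with $q>5$, then $y$ is H\"older continuous for positive
times, with a bound in terms of these norms, the $L^2$ norm of $y$, and the bounds for the
coefficients. If $g_0$ and $g_1$ vanish in $Q_R$, then, for some $\kappa_0>0$, all
$\rho\le R/2$, and all $\lambda\in\R$,
$$
  \operatorname{osc}_{Q_\rho}y\le C(\rho/R)^{\kappa_0}R^{-5}\int_{Q_R}|y-\lambda|dxdt.
$$
These are the De Giorgi-Nash-Moser estimates \cite{ArSe67,Lie96}.
\item[(L2)] If $\A$ is uniformly continuous and $2\le q<\infty$, then
$\|\na y\|_{L^q}\le C(\|g_0\|_{L^q}+\|g_1\|_{L^q}+\|y(0)\|_{C^1})$ \cite{DoKi11}.
\item[(L3)] If $\A$ is uniformly continuous, $g\in L^r$, and $y(0)\in W^{2-2/r,r}$, then
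$\pa_ty-\A:\na^2y=g$ has a unique solution in $W^{2,1}_r$, and
$\|y\|_{W^{2,1}_r}\le C(\|g\|_{L^r}+\|y(0)\|_{W^{2-2/r,r}})$ \cite[Chapter IV]{LSU68}.
\end{enumerate}
They apply to our problem on $\T^2\times(\R/2{\mathbb Z})$ after extending $Y$, $p$, and
the right-hand sides evenly in $z$, and $w$ oddly.

{\em Step 1: Reformulation and local solutions.}
We write $\bar g=\int_0^1gdz$ and set
\begin{equation}\label{ex.wp}
  V=\int_0^z(v-\bar v)d\zeta, \quad w=-\diver'V, \quad
  p_b=\int_0^zb\,d\zeta, \quad p=\bar p+p_b-\overline{p_b},
\end{equation}
where $\bar p$ is the solution with mean zero of
\begin{equation}\label{ex.p}
  -\Delta'\bar p=\diver'\big(\diver'\overline{v\otimes v}+f\bar v^\perp\big)
  \quad\mbox{in }\T^2.
\end{equation}
Every solution satisfies these relations. Indeed, $\diver'\bar v=0$, and the vertical
viscous term drops out when the momentum equation is averaged in $z$. Conversely, define
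$w$ and $p$ by \eqref{ex.wp}-\eqref{ex.p}, and write the convection term of the momentum
equation in divergence form. Then $\diver'\bar v$ solves a heat equation with constant
coefficients and zero initial datum, so that $\diver u=0$.

The problem is therefore equivalent to $\pa_tY-\A(Y):\na^2Y={\mathcal F}(Y)$ with Neumann
conditions. The principal part acts on each component separately, and ${\mathcal F}$ is
locally Lipschitz continuous from $\{Y\in C^1(\overline\Omega):k,\eps>0\}$ to $L^r(\Omega)$.
Since $r>5$, functions vanishing at $t=0$ satisfy
$\sup_{t\le T}\|Y\|_{C^1}\le CT^\kappa\|Y\|_{W^{2,1}_r}$ for some $\kappa>0$.
By (L3), the map $Z\mapsto Y$ defined by
$$
  \pa_tY-\A(Y_0):\na^2Y=(\A(Z)-\A(Y_0)):\na^2Z+{\mathcal F}(Z), \quad Y(0)=Y_0,
$$
is a contraction on a ball of $W^{2,1}_r$ for small $T$. This gives a unique maximal
strong solution on an interval $[0,T_*)$.

We assume that $T_*<\infty$ and show that
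\begin{equation}\label{ex.goal}
  Y\in W^{2,1}_r(\Omega\times(0,T_*)), \qquad k,\eps\ge c>0
  \quad\mbox{in }\Omega\times(0,T_*).
\end{equation}
Then $Y(T_*)$ satisfies \eqref{hypo.0}, and the solution can be continued, which is a
contradiction. Below, $c$ and $C$ are positive constants that may depend on $T_*$ but not
on $t<T_*$. The computations are justified, since $Y$ and $\na Y$ are continuous and
$k,\eps>0$ for $t<T_*$. We use repeatedly that $\int_\Omega D_tg\,dx=\frac{d}{dt}\int_\Omega g\,dx$.

{\em Step 2: Bounds for the mean flow.}
Testing the equation for $b$ with odd powers of $b$ gives
$\|b(t)\|_\infty\le\|b_0\|_\infty$. Hence $|p-\bar p|\le C$. We test the equations for
$v$ and $b$ with $v$ and $b$, respectively, and use $\int_\Omega\bar p\diver'v\,dx=0$:
\begin{equation}\label{ex.en}
  \sup_{t<T_*}\|v\|_2^2
  +\int_0^{T_*}\int_\Omega\big(|\na v|^2+P+\mu|\pa_zb|^2\big)dxdt\le C.
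\end{equation}
The next lemma is the estimate of Cao, Li, and Titi \cite{CLT16,CaTi07}. We include a proof
to show that it does not involve the size of $\mu$.

\begin{lemma}\label{lem.p}
For every $q<\infty$, $\sup_{t<T_*}(\|v\|_q+\|p\|_q)\le C$.
\end{lemma}

\begin{proof}
Let $q\ge 2$, $\langle v\rangle=(1+|v|^2)^{1/2}$, and
$\Phi_q=(\overline{\langle v\rangle^q})^{1/2}$, which is a function on $\T^2$.
The Cauchy-Schwarz and Jensen inequalities in $z$ give
$$
  \|\na'\Phi_q\|_2\le\|\na\langle v\rangle^{q/2}\|_2, \qquad \Phi_2\le\Phi_q^{2/q},
  \qquad \overline{\langle v\rangle^{q-2}}\le\Phi_q^{2-4/q}.
$$
By \eqref{ex.en} and the Ladyzhenskaya inequality
$\|\Phi\|_4^2\le C\|\Phi\|_2\|\Phi\|_{H^1}$ on $\T^2$, we have
$\Phi_2\in L^4(\T^2\times(0,T_*))$. The Calder\'on-Zygmund inequality and \eqref{ex.p} yield
\begin{equation}\label{ex.CZ}
  \|\bar p\|_\ell\le C\|\Phi_2^2\|_\ell, \quad 1<\ell<\infty.
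\end{equation}
We test the momentum equation with $\langle v\rangle^{q-2}v$, integrate the pressure term
by parts, and apply Young's inequality:
$$
  \frac{d}{dt}\|\Phi_q\|_2^2+c\|\na'\Phi_q\|_2^2
  \le C\int_\Omega p^2\langle v\rangle^{q-2}dx
  \le C\|\Phi_q\|_2^2+C\int_{\T^2}\bar p^2\Phi_q^{2-4/q}dx'.
$$
For $1/\ell=1/4+1/(2q)$, we have $\|\Phi_2^2\|_\ell\le\|\Phi_2\|_4\|\Phi_q\|_4^{2/q}$.
So the last integral is at most
$$
  \|\bar p\|_\ell^2\|\Phi_q\|_4^{2-4/q}\le C\|\Phi_2\|_4^2\|\Phi_q\|_4^2
  \le\delta\|\Phi_q\|_{H^1}^2+C_\delta\|\Phi_2\|_4^4\|\Phi_q\|_2^2
$$
for any $\delta>0$. Gronwall's lemma bounds $\|v\|_q$, and \eqref{ex.CZ} then bounds the
pressure.
\end{proof}

{\em Step 3: The two entropies.}
For a smooth function $h(k,\eps)$, equations \eqref{1.k}-\eqref{1.e} imply that
$\frac{d}{dt}\int_\Omega hdx+\int_\Omega\D[h]dx=\int_\Omega\Rr[h]dx$, where
$$
  \D[h]=\na(\pa_kh)\cdot A\na k+\na(\pa_\eps h)\cdot A_\eps\na\eps, \qquad
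  \Rr[h]=F_k\pa_kh+F_\eps\pa_\eps h.
$$
The following lemma is purely algebraic. It holds for both choices of $\Pi$ and for
arbitrary $P\ge 0$ and $B\in\R$. The observation that suitable monomials in $k$ and
$\eps$ are monotone under the production terms goes back at least to \cite{LeMo93,MoPi94}.

\begin{lemma}[Entropy structure]\label{lem.ent}
{\rm (i)} Let $m=2/(s-1)\ge 2$ and $G=k^2\theta^m$. Then
$$
  \D[G]\ge 0, \qquad \Rr[G]\le mc_2(G+k^2).
$$
{\rm (ii)} Let $k\le K$, $0<\eta\le\nu/(18c_\mu K)$, $H=k^2e^{\eta\omega}$, and
$\Xi^2=|\na\log k|_A^2+\eta^2|\na\omega|_A^2$. Then, for all $\xi\in\R^3$,
\begin{align}
  & \D[H]\ge\tfrac{1}{12}H\Xi^2, \qquad |\na H|_A\le 3H\Xi, \label{ex.H1} \\
  & \big|\xi\cdot(\pa_kH\,A\na k+\pa_\eps H\,A_\eps\na\eps)\big|\le 5H\Xi|\xi|_A,
  \label{ex.H2} \\
  & \Rr[H]\le C(P+|B|)\Big(1+\frac{\eta H}{\mu}\Big), \label{ex.H3}
\end{align}
where $C$ does not depend on $\eta$.
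\end{lemma}

\begin{proof}
The matrices are diagonal, so $\D[h]$ is a sum over the coordinate directions.
Fix a direction $i$, and let $\alpha=A_{ii}$ and $\beta=(A_\eps)_{ii}$. The ratio
$\beta/\alpha$ lies between $1$ and $1/\sigma$, hence in $[1/s,s]$. Consequently,
\begin{equation}\label{ex.ab}
  \frac{(\alpha+\beta)^2}{4\alpha\beta}\le\frac{(s+1)^2}{4s}
  =\frac{(m+1)^2}{m(m+2)}\le\frac98.
\end{equation}

(i) We have $G=k^{m+2}\eps^{-m}$. With $X=\pa_i\log k$ and $Z=\pa_i\log\eps$, the $i$th
term of $\D[G]$ equals
$$
  G\big(\alpha(m+2)(m+1)X^2-(\alpha+\beta)m(m+2)XZ+\beta m(m+1)Z^2\big),
$$
and \eqref{ex.ab} states that this form is nonnegative. Since $m+2=sm$,
$$
  \Rr[G]=\frac{mG}{k}\big((s-c_1)P+(s-c_3)B_+-(s+c_4)B_-+(c_2-s)\eps\big)
  \le mc_2k^2\theta^{m-1}.
$$
It remains to note that $\theta^{m-1}\le 1+\theta^m$.

(ii) Let $X=\pa_i\log k$ and $W=\eta\pa_i\omega$. Then
\begin{align*}
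  & \pa_kH=(2-\eta\omega)\frac{H}{k}, \qquad \pa_\eps H=\eta\frac{H}{k}, \qquad
  \eta\pa_i\eps=k(W+\eta\omega X), \\
  & \pa_iH=H(2X+W), \qquad \pa_i\frac{H}{k}=\frac{H}{k}(X+W).
\end{align*}
This gives the second inequality in \eqref{ex.H1}. The $i$th term of $\D[H]$ equals
\begin{align*}
  & \alpha HX\big((2-\eta\omega)(X+W)-W\big)+\beta H(X+W)(W+\eta\omega X) \\
  &\phantom{xx}=H\big(2\alpha X^2+(\alpha+\beta)XW+\beta W^2\big)
  +H\eta\omega(\beta-\alpha)X(X+W).
\end{align*}
By \eqref{ex.ab}, the first quadratic form has determinant at least $\frac78\alpha\beta$.
Its trace is at most $5\beta$, so it is bounded from below by $\frac16\alpha(X^2+W^2)$.
By \eqref{1.key} and $|1/\sigma-1|\le 1$,
\begin{equation}\label{ex.mis}
  \eta\omega|\beta-\alpha|\le\eta c_\mu K\le\frac{\alpha}{18}.
\end{equation}
As $|X(X+W)|\le\frac32(X^2+W^2)$, the first inequality in \eqref{ex.H1} follows.
Estimate \eqref{ex.H2} is a consequence of \eqref{ex.mis}, $\beta\le 2\alpha$, and
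$$
  \alpha\,\pa_kH\pa_ik+\beta\,\pa_\eps H\pa_i\eps
  =H\big(2\alpha X+\beta W+\eta\omega(\beta-\alpha)X\big).
$$
Finally, since $c_2\ge 1$,
\begin{align*}
  \Rr[H] &= \frac{H}{k}\Big(2(P+B-\eps)
  +\eta\omega\big((c_1-1)P+c_3B_++c_4B_--B-(c_2-1)\eps\big)\Big) \\
  &\le C\frac{H}{k}(1+\eta\omega)(P+|B|).
\end{align*}
Where $\eta\omega\le 1$, the factor $(1+\eta\omega)H/k$ is at most $2eK$. Elsewhere, it is
at most $2\eta H\omega/k=2c_\mu\eta H/\mu$. This proves \eqref{ex.H3}.
\end{proof}

{\em Step 4: Upper bound for $k$.}
The Gagliardo-Nirenberg inequality
$\|\phi\|_4\le C\|\na\phi\|_2^{9/10}\|\phi\|_1^{1/10}+C\|\phi\|_1$ shows that,
for $0<\delta\le 1$,
\begin{equation}\label{ex.GN}
  \int_\Omega|g|\phi^2dx\le\delta\|\na\phi\|_2^2+C_\delta(1+\|g\|_2)^{10}\|\phi\|_1^2.
\end{equation}
We use the following form of the Moser-Alikakos iteration \cite{Ali79}.

\begin{lemma}\label{lem.mos}
Let $y>0$ be continuous in $\overline\Omega\times[0,T_*)$, and let
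$g\in L^\infty(0,T_*;L^2(\Omega))$. Suppose that for $q=2,4,8,\ldots$ there are locally
absolutely continuous functions $I_q$ with $\|y\|_q^q\le I_q\le 2\|y\|_q^q$ and
$$
  I_q'+c\|\na y^{q/2}\|_2^2\le q^2\int_\Omega|g|y^qdx,
$$
where $c>0$ is independent of $q$. Then $y$ is bounded in $\Omega\times(0,T_*)$.
\end{lemma}

\begin{proof}
By \eqref{ex.GN}, $I_q'\le Cq^{20}\|y\|_{q/2}^q$. In particular, $I_2'\le CI_2$, so
$I_2$ is bounded. The numbers $M_q=\max\{\|y(0)\|_\infty,\sup_t\|y\|_q\}$ satisfy
$M_q\le(Cq^{20})^{1/q}M_{q/2}$, and the product of these factors over $q=4,8,\ldots$
converges.
\end{proof}

\begin{lemma}\label{lem.k}
The functions $k$ and $v$ are bounded in $\Omega\times(0,T_*)$, and
$P$, $B\in L^1(\Omega\times(0,T_*))$.
\end{lemma}

\begin{proof}
Let $E=1+k+\frac12|v|^2$. The unknowns $k$ and $v$ have the same diffusion matrix, and the
production $P$ cancels with the turbulent part of the viscous dissipation. Therefore,
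\begin{equation}\label{ex.E}
  D_tE-\diver(A\na E)\le B-\nu|\na v|^2-v\cdot\na'p\le B-\diver'(pv)+Cp^2.
\end{equation}
To absorb $B$, we use a weight depending on the bounded function $b$, a device familiar
from chemotaxis systems \cite{Tao11}. Let $\chi=1+\gamma b^2$ with $\gamma>0$ so small that
$\chi\le 2$, and let $I_q=\int_\Omega E^q\chi dx$ for $q\ge 2$. Then
\begin{align*}
  I_q' &+\int_\Omega\Big(q(q-1)\chi E^{q-2}|\na E|_A^2+2\gamma E^q|\na b|_{A_b}^2
  +2\gamma qbE^{q-1}\na b\cdot(A+A_b)\na E\Big)dx \\
  &\le q\int_\Omega\Big(pv\cdot\na'(E^{q-1}\chi)+E^{q-1}\chi(B+Cp^2)\Big)dx.
\end{align*}
The modulus of the mixed term on the left is at most
$\frac14q^2E^{q-2}|\na E|_A^2+C\gamma^2E^q|\na b|_{A_b}^2$. Since $q(q-1)\ge q^2/2$, we can
fix $\gamma$ independently of $q$ such that the integrand on the left is at least
$$
  \tfrac14q^2E^{q-2}|\na E|_A^2+\gamma E^q|\na b|_{A_b}^2.
$$
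On the right, we use $|v|^2\le 2E$ and Young's inequality:
\begin{align*}
  q|pv\cdot\na'(E^{q-1}\chi)| &\le \delta\big(q^2E^{q-2}|\na E|^2+E^q|\na b|^2\big)
  +C_\delta q^2p^2E^{q-1}, \\
  qE^{q-1}\chi|B| &\le \delta E^q\mu|\pa_zb|^2+C_\delta q^2\mu E^{q-2}.
\end{align*}
For small $\delta$, and since $E\ge 1$, we arrive at
\begin{equation}\label{ex.Iq}
  I_q'+c\|\na E^{q/2}\|_2^2\le Cq^2\int_\Omega(p^2+\mu)E^{q-1}dx,
\end{equation}
with constants independent of $q$.

The eddy viscosity is controlled by the first entropy. Indeed,
$\mu=c_\mu G^{1/m}k^{1-2/m}$ and $m\ge 2$, whence
\begin{equation}\label{ex.mu}
  \mu E\le c_\mu G^{1/m}(E^2)^{1-1/m}\le c_\mu(G+E^2), \qquad \mu\le c_\mu G^{1/m}E.
\end{equation}
We add \eqref{ex.Iq} for $q=2$ to the inequality from Lemma \ref{lem.ent} (i):
$$
  \frac{d}{dt}\Big(I_2+\int_\Omega Gdx\Big)\le C\Big(I_2+\int_\Omega Gdx\Big)+C\|p\|_4^4.
$$
By Lemma \ref{lem.p} and Gronwall's lemma, $G$, $E^2$, and thus $\mu$ are bounded in
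$L^\infty(0,T_*;L^1(\Omega))$. So $g=C(p^2+G^{1/m})$ belongs to
$L^\infty(0,T_*;L^2(\Omega))$. In view of \eqref{ex.Iq} and \eqref{ex.mu},
Lemma \ref{lem.mos} shows that $E$ is bounded. The last assertion follows from
\eqref{ex.en} and $|B|\le C(\mu|\pa_zb|^2+\mu)$.
\end{proof}

{\em Step 5: Exponential estimate for the frequency.}
From now on, $K$ is an upper bound for $k$.

\begin{lemma}\label{lem.H}
There exists $\eta>0$ such that $\sup_{t<T_*}\int_\Omega k^2e^{\eta\omega}dx\le C$.
\end{lemma}

\begin{proof}
Let $\eta$, $H$, $\Xi$ be as in Lemma \ref{lem.ent} (ii). We now take the weight
$\chi=1+\frac{\gamma}{2}|U|^2$, with $\gamma>0$ so small that $\chi\le 2$, and we write
$\Gamma^2=\sum_{j=1}^3|\na U_j|_{A_j}^2$. The Coriolis term does not contribute, and
$$
  \frac{d}{dt}\int_\Omega H\chi dx
  +\int_\Omega\big(\chi\D[H]+\gamma H\Gamma^2+\Lambda\big)dx
  =\int_\Omega\big(\chi\Rr[H]+\gamma p\diver'(Hv)\big)dx,
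$$
where
$$
  \Lambda=\gamma\sum_{j=1}^3U_j\na U_j\cdot
  \big(\pa_kH\,A\na k+\pa_\eps H\,A_\eps\na\eps+A_j\na H\big).
$$
Since $U$ is bounded, \eqref{ex.H1} and \eqref{ex.H2} give
$$
  |\Lambda|\le C\gamma H\Xi\Gamma\le\tfrac{1}{24}H\Xi^2+C\gamma^2H\Gamma^2,
$$
with $C$ independent of $\gamma$ and $\eta$. We fix $\gamma$ such that
$C\gamma\le\frac12$. Next, $(P+|B|)/\mu\le C(1+\Gamma^2)$, and \eqref{ex.H3} becomes
$$
  \chi\Rr[H]\le C(P+|B|)+C\eta H(1+\Gamma^2).
$$
We fix $\eta$ such that $C\eta\le\gamma/4$ in this inequality. The pressure term is
estimated by
$$
  \gamma|p\diver'(Hv)|\le C|p|H(\Xi+\Gamma)
  \le\tfrac{1}{48}H\Xi^2+\tfrac{\gamma}{4}H\Gamma^2+Cp^2H.
$$
Collecting these estimates and using $|\na H^{1/2}|^2\le CH\Xi^2$, we find that
$$
  \frac{d}{dt}\int_\Omega H\chi dx+c\|\na H^{1/2}\|_2^2
  \le C\int_\Omega(1+p^2)Hdx+C\int_\Omega(P+|B|)dx.
$$
By Lemma \ref{lem.p} and \eqref{ex.GN} with $\phi=H^{1/2}$, the first term on the right is
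at most $c\|\na H^{1/2}\|_2^2+C\int_\Omega Hdx$. The second one is integrable in time by
Lemma \ref{lem.k}. Gronwall's lemma concludes the proof.
\end{proof}

{\em Step 6: Lower bound for $\eps$.}
The estimate of Lemma \ref{lem.H} degenerates where $k$ is small. We now remove the
weight $k^2$.

\begin{lemma}\label{lem.eps}
It holds that $\sup_{t<T_*}\int_\Omega e^{\eta\omega/4}dx\le C$ and $\eps\ge c>0$ in
$\Omega\times(0,T_*)$.
\end{lemma}

\begin{proof}
Since $\eps^2=k^2\omega^2\le Ck^2e^{\eta\omega/2}$, Lemma \ref{lem.H} implies that
\begin{equation}\label{ex.eH}
  \sup_{t<T_*}\int_\Omega\eps^2e^{\eta\omega/2}dx\le C.
\end{equation}
Let $\phi=1/\eps$. We have $F_\eps\ge-c_2\omega\eps$. Testing \eqref{1.e} with
$-q\eps^{-q-1}$ thus gives, for $q\ge 2$,
\begin{equation}\label{ex.phi}
  \frac{d}{dt}\int_\Omega\phi^qdx+4\nu\|\na\phi^{q/2}\|_2^2
  \le qc_2\int_\Omega\omega\phi^qdx.
\end{equation}
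Set $L=\|\phi\|_2^2$, and consider the probability measure $d\lambda=L^{-1}\phi^2dx$.
We apply Jensen's inequality twice and use \eqref{ex.eH}:
\begin{align*}
  \frac{\eta}{2}\int_\Omega\omega\,d\lambda
  &=\int_\Omega\log\big(\phi^{-4}e^{\eta\omega/2}\big)d\lambda
  +\int_\Omega\log\phi^4d\lambda \\
  &\le\log\frac{C}{L}+\log\frac{\|\phi\|_6^6}{L}
  =\log C+\log L+3\log\frac{\|\phi\|_6^2}{L}.
\end{align*}
Now $\log\tau\le\delta\tau+\log(1/\delta)$ for all $\tau,\delta>0$, and
$\|\phi\|_6^2\le C(\|\na\phi\|_2^2+L)$. Multiplying by $L$ and choosing $\delta$ small,
we obtain
$$
  2c_2\int_\Omega\omega\phi^2dx\le 4\nu\|\na\phi\|_2^2+CL(1+\log_+L).
$$
So \eqref{ex.phi} with $q=2$ yields $L'\le CL(1+\log_+L)$, and $L$ is bounded on $[0,T_*)$.
The first assertion follows from \eqref{ex.eH} and
$$
  \int_\Omega e^{\eta\omega/4}dx
  \le L^{1/2}\Big(\int_\Omega\eps^2e^{\eta\omega/2}dx\Big)^{1/2}.
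$$
In particular, $\omega\in L^\infty(0,T_*;L^q(\Omega))$ for all $q<\infty$.
Lemma \ref{lem.mos}, applied to \eqref{ex.phi}, shows that $\phi$ is bounded.
\end{proof}

{\em Step 7: Regularity and continuation.}
At this point, $U$, $k$, $\theta$, and $\mu$ are bounded. Moreover, since
$\omega\mu=c_\mu k$ and $\eps=k\omega$,
\begin{equation}\label{ex.F}
  |F_k|+|F_\eps|\le C(1+|\na U|^2+\omega^2).
\end{equation}
The vertical velocity is not yet known to be bounded. As in \cite{Osa87}, we move it into
the diffusion matrix. The function $V$ from \eqref{ex.wp} is bounded and vanishes on
$\pa\Omega$, and we extend it oddly in $z$. Define the skew-symmetric matrix $J$ by
$J\xi=(\xi_3V,-V\cdot\xi')$. Because $\pa_zV=v-\bar v$ and $\diver'V=-w$,
$$
  u\cdot\na y=\bar v\cdot\na'y-\diver(J\na y).
$$
Each component $y$ of $Y$ therefore solves an equation of the form \eqref{ex.lin}. The drift
$a=(\bar v,0)$ is bounded and divergence free, and $\A$ is the sum of $J$ and the
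diffusion matrix of $y$, so it is bounded and uniformly elliptic.

By (L1) and Lemma \ref{lem.p}, $U$ is uniformly H\"older continuous for
$T_*/8\le t<T_*$. Consider cylinders $Q_R$ with $T_*/2\le t_0<T_*$ and $R\le R_0$, where
$R_0$ is small and fixed. The Caccioppoli inequality reads
$$
  \int_{Q_R}|\na U|^2dxdt\le\frac{C}{R^2}\int_{Q_{2R}}|U-U(x_0,t_0)|^2dxdt
  +C\int_{Q_{2R}}(1+p^2)dxdt.
$$
As $p$ and $\omega$ belong to $L^\infty(0,T_*;L^6(\Omega))$, the integrals of $p^2$ and
$\omega^2$ over $Q_{2R}$ are at most $CR^4$. We infer from \eqref{ex.F} that, for some
$\kappa>0$,
\begin{equation}\label{ex.mor}
  \int_{Q_R}(|F_k|+|F_\eps|)dxdt\le CR^{3+\kappa}.
\end{equation}

Let $y=k$ or $y=\eps$. In $Q_R$, we split $y=y_1+y_2$, where $y_2$ solves the linear equation
of $y$ with the same right-hand side and with zero data on the parabolic boundary.
Testing with approximations of $\operatorname{sign}y_2$ and using \eqref{ex.mor} gives
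$\sup_t\|y_2\|_{L^1(B_R)}\le CR^{3+\kappa}$. The function $y_1$ solves the homogeneous
equation. By (L1), the quantity $\Psi(R)=\inf_{\lambda\in\R}\int_{Q_R}|y-\lambda|dxdt$
satisfies
$$
  \Psi(\rho)\le C(\rho/R)^{5+\kappa_0}\Psi(R)+CR^{5+\kappa}, \quad 0<\rho\le R\le R_0.
$$
Furthermore, $\Psi(R_0)\le C$, since $k\le K$ and $\eps\le K\omega$. The usual iteration
yields $\Psi(\rho)\le C\rho^{5+\kappa'}$ for $\kappa'<\min\{\kappa,\kappa_0\}$.
By Campanato's criterion \cite[Chapter IV]{Lie96}, $k$ and $\eps$ are bounded and uniformly
H\"older continuous up to $T_*$.

Since $\eps\ge c$, it follows that $\mu$, $J$, and hence all matrices $\A$ are uniformly
continuous for $0\le t<T_*$. We apply (L2) to $U$, treating the pressure as a term
in divergence form, and obtain $\na U\in L^q(\Omega\times(0,T_*))$ for all $q<\infty$.
By \eqref{ex.F} and (L2) again, the same holds for $\na k$ and $\na\eps$. It then holds for
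$\na\mu=c_\mu(2\theta\na k-\theta^2\na\eps)$ and, by \eqref{ex.wp}-\eqref{ex.p}, for $w$
and $\na'p$. Thus ${\mathcal F}(Y)\in L^r(\Omega\times(0,T_*))$, and (L3) gives the first
statement in \eqref{ex.goal}. In particular, $\na b$ is bounded.

It remains to bound $k$ from below. We have $F_k\ge-gk$ with
$$
  g=\omega+\frac{c_\mu}{\sigma_b}\theta|\pa_zb|\in L^\infty(0,T_*;L^2(\Omega)).
$$
So $\phi=1/k$ satisfies \eqref{ex.phi} with $g$ in place of $c_2\omega$, and
Lemma \ref{lem.mos} shows that $1/k$ is bounded. This establishes \eqref{ex.goal} and
proves Theorem \ref{thm.ex}. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Nonhydrostatic flows}\label{sec.ns}

We turn to Theorem \ref{thm.ns}. Now $\Omega=\T^3$ and $A=(\nu+\mu)I$.
Inequality \eqref{ex.GN} and Lemmas \ref{lem.ent} and \ref{lem.mos} remain valid.

{\em Step 1: Local solutions.}
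For given $u$, the contraction argument of Section \ref{sec.ex} applies directly.
For the coupled problem, let $g=\sum_j\pa_j\mu\na u_j$. If $\diver u=0$, the viscous term in
\eqref{1.ns} equals $\diver(A\na u)+g$. For every field $u$,
$$
  \diver\big(\diver(A\na u)\big)=\diver(A\na\diver u)+\diver g.
$$
Hence \eqref{1.ns} implies that
\begin{equation}\label{ns.u}
  \pa_tu-\diver(A\na u)=g-u\cdot\na u-\na p, \qquad \Delta p=\diver(2g-u\cdot\na u).
\end{equation}
Conversely, \eqref{ns.u} gives $\pa_t\diver u=\diver(A\na\diver u)$, so the constraint is
preserved. The right-hand side of the first equation in \eqref{ns.u} is locally Lipschitz
continuous from $C^1$ to $L^r$, and the contraction argument applies again.
In both cases, there is a unique maximal strong solution on some interval $[0,T_*)$.

{\em Step 2: Proof of (i) and (ii).}
Suppose that $T_*<\infty$ and that $Su$ is bounded in $\Omega\times(0,T_*)$. Then
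$P\le C\mu$. In case (ii), Korn's inequality gives $\na u\in L^\infty(0,T_*;L^q(\Omega))$
for all $q<\infty$, and the mean of $u$ is conserved. So $u$ is bounded in both cases.

Let $E=1+k$ and $I_q=\int_\Omega E^qdx$. Equation \eqref{1.k} yields
$$
  I_q'+c\|\na E^{q/2}\|_2^2\le Cq\int_\Omega\mu E^{q-1}dx,
$$
which implies \eqref{ex.Iq} with $p=0$. Exactly as in Lemma \ref{lem.k}, we conclude that $k$
is bounded and $\mu\in L^\infty(0,T_*;L^1(\Omega))$. Lemma \ref{lem.ent} (ii), with any
admissible $\eta$, now gives
$$
  \frac{d}{dt}\int_\Omega Hdx\le C\int_\Omega(\mu+H)dx.
$$
This is the conclusion of Lemma \ref{lem.H}, and Lemma \ref{lem.eps} follows without change.
Therefore, $\theta$ and $\mu$ are bounded, and
$|F_k|+|F_\eps|\le C(1+\omega^2)\in L^q(\Omega\times(0,T_*))$ for all $q<\infty$.

By (L1) with $a=u$, the functions $k$, $\eps$, and $\mu$ are uniformly continuous.
By (L2), their gradients lie in every $L^q(\Omega\times(0,T_*))$ with $q<\infty$. In case
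(ii), so do $g$ and $\na p$ in \eqref{ns.u}. Then (L3) shows that
$Y\in W^{2,1}_r(\Omega\times(0,T_*))$. Finally, $F_k\ge-\omega k$, and Lemma \ref{lem.mos}
bounds $1/k$. The solution can be continued beyond $T_*$, a contradiction.

{\em Step 3: Proof of (iii).}
For $u=(0,0,w)$, $p=0$, and functions independent of $z$, all transport terms vanish.
The system reduces to \eqref{1.k}-\eqref{1.e} with $D_t=\pa_t$ and
$$
  \pa_tw=\diver(A\na w), \qquad P=\mu|\na w|^2.
$$
This reduced problem has a unique maximal strong solution, which is independent of $z$
because the data are. It solves the full problem, so it suffices to show that it is global.

Suppose that it exists only on a finite interval $[0,T_*)$. The energy identity for $w$ gives
$P\in L^1(\Omega\times(0,T_*))$. The function $E=1+k+\frac12w^2$ satisfies
$\pa_tE\le\diver(A\na E)$, so $k$ and $w$ are bounded by the maximum principle.
This replaces Lemma \ref{lem.k}. Steps 5-7 of Section \ref{sec.ex} then apply with $U=w$,
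$\Gamma^2=|\na w|_A^2$, $p=0$, $B=0$, $a=0$, and $J=0$, since they use the form of $P$ only
through the bound $P\le\mu|\na U|^2$. They yield \eqref{ex.goal}, and the solution can be
continued. This contradiction completes the proof of Theorem \ref{thm.ns}. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
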